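\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{problem}{Problem}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cX}{\mathcal X}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\Var}{Var}

\title[Counting center atoms for DA diffeomorphisms]{Counting center atoms for derived from Anosov diffeomorphisms in every dimension}
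\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ponce, Tahzibi and Var\~ao proved that, for accessible conservative derived from Anosov (DA) diffeomorphisms of $\T^3$, an atomic center disintegration of volume has one atom per leaf. We study this question on $\T^d$, for centers of any dimension and all ergodic measures. Under a sign condition on the center determinants of the linear part, an atomic disintegration has finitely many atoms per leaf, all in one fiber of the semi-conjugacy. The condition is necessary: whenever it fails, the linear part itself has a counterexample. We also construct a real analytic, conservative, accessible DA diffeomorphism of $\T^{10}$ for which volume is atomic with infinitely many atoms per leaf.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A diffeomorphism $f$ of a closed manifold is partially hyperbolic if $Df$ preserves a dominated splitting $E^s\oplus E^c\oplus E^u$ in which $E^s$ is uniformly contracted and $E^u$ is uniformly expanded. Suppose that $E^c$ is tangent to an invariant foliation $\mathcal F^c$. The conditional measures of an ergodic measure on the leaves of $\mathcal F^c$ may be purely atomic, even when the measure is volume \cite{SW,RW}, and one then wants to count the atoms. For circle leaves their number is finite. For perturbations of time-one maps of geodesic flows, the atoms in a leaf form finitely many orbits of $f$ \cite{AVW}.

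This paper concerns diffeomorphisms of $\T^d$ whose linearization $A\in GL(d,\Z)$ is hyperbolic. By \cite{Fr} there is a semi-conjugacy $h$, with $h\circ f=A\circ h$, whose lift to $\R^d$ is at bounded distance from the identity. We use the same letter for a map and its lift. We call $f$ a \textbf{DA diffeomorphism} if $A$ has a partially hyperbolic splitting
$$\R^d=E^s_A\oplus V\oplus E^u_A$$
with the same dimensions as that of $f$, and the lifted center leaves of $f$ are the sets $h^{-1}(w+V)$. On $\T^3$ this is automatic (see \cite{Ham,Ures,TZ}). In any dimension, Fisher, Potrie and Sambarino \cite[Theorem A]{FPS} proved that it holds for every $f$ joined to $A$ by a path of partially hyperbolic diffeomorphisms.

Ponce, Tahzibi and Var\~ao \cite{PTV} proved two theorems on conservative DA diffeomorphisms of $\T^3$. If $f$ is accessible and volume has atomic disintegration, then there is one atom per leaf. If $A$ expands $V$ and the center exponent is negative, then the disintegration is atomic. Viana and Yang \cite{VY} showed that, along any expanding foliation, atomic and mono-atomic disintegration are both equivalent to zero entropy along the leaves. On $\T^3$, Crisostomo and Tahzibi \cite{CT} treated equilibrium states, and Tahzibi and Zhang \cite{TZ} treated measures with zero center exponent. \'Alvarez, S\'anchez and Var\~ao \cite{ASV} obtained one atom per leaf for certain equilibrium states on $\T^4$, under additional hypotheses. For non-hyperbolic automorphisms, whose center is isometric, see Lindenstrauss and Schmidt \cite{LiS}.

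The argument of \cite{PTV} iterates $f$ until a long center segment becomes short. In higher dimension $V$ may contain both contracted and expanded directions, and then no iterate need bring two atoms together. It turns out that the relevant quantity is the expansion of center \emph{volume} on each invariant subtorus.

\begin{definition}
A \textbf{center factor} of $A$ is an irreducible factor $p$ over $\mathbb Q$ of its characteristic polynomial, some root of which is an eigenvalue of $A|V$. Let $\delta(p)$ be the sum of $\log|\lambda|$ over these roots $\lambda$. We call $A$ \textbf{positive} if $\delta(p)>0$ for all center factors, \textbf{negative} if $\delta(p)<0$ for all of them, and \textbf{definite} in either case.
\end{definition}

If $\dim V=1$, then $A$ is always definite. If the characteristic polynomial is irreducible, $A$ is definite exactly when $|\det A|_V|\neq1$.

\begin{thmA}
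Let $f$ be a DA diffeomorphism of $\T^d$ with definite linearization, and let $\mu$ be an ergodic measure with atomic disintegration along $\mathcal F^c$. Then $\mu$ has a finite number $k$ of atoms per leaf, and they have the same weight and the same image under $h$. Moreover, $k=1$ in each of the following cases:
\begin{itemize}
\item[(i)] $f$ is Anosov;
\item[(ii)] $\mu$ is ergodic for $f^2$, and each fiber of $h$ lies in a leaf of an invariant orientable foliation by lines.
\end{itemize}
\end{thmA}

\begin{remark}
On $\T^3$ the center foliation serves in (ii), so the first theorem of \cite{PTV} is a special case. For $k=1$ some extra hypothesis is needed, since a fiber of $h$ may contain a periodic orbit.
\end{remark}

The criterion of \cite{PTV} for atomicity also extends. It does not require $A$ to expand every center direction.

\begin{thmB}
Let $f$ be a $C^{1+\alpha}$ DA diffeomorphism of $\T^d$ with positive linearization. Every ergodic measure whose center exponents are all negative has atomic disintegration along $\mathcal F^c$, with finitely many atoms per leaf.
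\end{thmB}

\subsection{Infinitely many atoms}
For $f=A$ the conclusion of Theorem A says that there is one atom per leaf. The next result therefore shows that the definite linear parts are exactly those for which Theorem A is true.

\begin{thmC}
If $A$ is not definite, it has an ergodic measure with atomic disintegration along $V$ and more than one atom per leaf. If moreover $V\cap\Z^d=\{0\}$, there is such a measure with infinitely many atoms per leaf.
\end{thmC}

One could still hope that volume and accessibility, which are the hypotheses of \cite{PTV}, make the sign condition unnecessary. They do not.

\begin{thmD}
There is a real analytic, volume preserving, accessible DA diffeomorphism of $\T^{10}$, with four-dimensional center, for which volume is ergodic and has atomic disintegration along $\mathcal F^c$ with infinitely many atoms per leaf.
\end{thmD}

We do not decide whether $k=1$ always holds for volume in the definite case, nor whether Theorem D has an analogue for every indefinite $A$; see Problems 1 and 2.

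To prove Theorem A we attach to an $A$-invariant measure two entropies $c^+$ and $c^-$, along the expanded and the contracted part of $V$. Both vanish in the atomic case. If a leaf carries two atoms, we let orbits jump at random between atoms and shadow the result. This gives a new invariant measure with $c^+=c^->0$. The main step, Proposition \ref{main}, shows that no such measure exists when $A$ is definite.

\section{Preliminaries}

\subsection{Disintegration and atoms}
A probability measure has \emph{atomic disintegration} along a foliation if its conditional measures in foliation boxes are purely atomic. Equivalently, some set of full measure meets each leaf in a countable set (see \cite[Appendix A]{VY}). If the foliation is invariant and the measure is ergodic, the number of atoms in the leaf through $x$ is almost everywhere a constant $k\le\infty$. It is the least $k$ such that some set of full measure meets every leaf in at most $k$ points. A measure, ergodic or not, is \emph{mono-atomic} if some set of full measure meets every leaf at most once.

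\subsection{The linear part}
Write $V=V^-\oplus V^+$, where $A$ contracts $V^-$ and expands $V^+$. The components of $w\in\R^d$ in $E^s_A,V^-,V^+,E^u_A$ are $w^s,w^-,w^+,w^u$. For an invariant rational subspace $W$ put
$$H^u(W)=\log|\det A|_{W\cap E^u_A}|,\qquad H^s(W)=-\log|\det A|_{W\cap E^s_A}|.$$
Since $A$ preserves a lattice of $W$,
\begin{equation}\label{delta}
H^s(W)-H^u(W)=\log|\det A|_{W\cap V}|.
\end{equation}
The right side is the sum of $\delta(p)$, with multiplicity, over the center factors that occur in $A|W$. If $A$ is negative, it is therefore negative unless $W\cap V=0$.

If $p$ is irreducible, the polynomial whose roots are the $N$-th powers of the roots of $p$ is a power of an irreducible polynomial. Hence $A^N$, $N\ge1$, is negative whenever $A$ is. Also, $A$ is positive if and only if $A^{-1}$ is negative.

\subsection{Center entropies}
Let $\nu$ be an $A$-invariant probability measure, not necessarily ergodic. Fix a translate of $[0,1)^d$ such that, for every $\varepsilon>0$, the $\nu$-measures of the $e^{-\varepsilon n}$-neighborhoods of its boundary are summable. By Fubini's theorem almost every translate will do. Let $\tilde x_n$ be the lift of $A^nx$ to this cube, and put
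$$a_n=A\tilde x_n-\tilde x_{n+1}\in\Z^d,\qquad t_n=\tilde x_n^u .$$
The \emph{digits} $a_n$ take finitely many values. Those with $n<0$ determine $\tilde x_0^s+\tilde x_0^-$, and those with $n\ge0$ determine $\tilde x_0^++\tilde x_0^u$. So $a_0$ is a generator. Define
$$\cP_n=\sigma(a_j:j<n),\qquad \cC_n=\cP_n\vee\sigma(t_n).$$
Since $t_{n+1}=At_n-a_n^u$, we have $\cC_{n+1}=\cC_n\vee\sigma(a_n)$. All $\sigma$-algebras are completed.

Let $\fl{w}\in\Z^d$ be the integer part of $w$. If a random vector is known up to a bounded error, its integer part has bounded conditional entropy; we use this constantly. For an invariant $\sigma$-algebra $\cY$ put
$$c^+(\nu|\cY)=H(a_0|\cC_0\vee\cY),\qquad \tau^+(\nu|\cY)=\lim_{n\to\infty}\frac1nH(\fl{A^nt_0}|\cY).$$
We omit $\cY$ when it is trivial. The same quantities for $A^{-1}$ are called $c^-$ and $\tau^-$. The next lemma is a formula of Ledrappier--Young type; compare \cite{FH,VY}.

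\begin{lemma}\label{split}
The limit exists, and $h_\nu(A|\cY)=c^\pm(\nu|\cY)+\tau^\pm(\nu|\cY)$.
\end{lemma}

\begin{proof}
All entropies in this proof are conditioned on $\cY$. Put $a^n=(a_0,\dots,a_{n-1})$ and $T_n=\fl{A^nt_0}$. Since $A^nt_0-t_n$ is a function of $a^n$,
$$H(T_n)=H(a^n)-H(a^n|T_n)+O(1).$$
Clearly $H(a^n|T_n)\ge H(a^n|\cC_0)=nc^+$. Given $\varepsilon>0$, choose $m$ and a finite partition $\mathcal Q$ of $E^u_A$, with boundaries null for the law of $t_0$, such that
$$H(a_0|a_{-m},\dots,a_{-1},\mathcal Q(t_0))<c^++\varepsilon .$$
The pair $(a^j,T_n)$ determines $t_j$ with an error exponentially small in $n-j$. For large $n-j$ it thus determines $\mathcal Q(t_j)$ outside an event of small probability. By Fano's inequality, $H(a_j|a^j,T_n)<c^++2\varepsilon$ for all but boundedly many $j\in[0,n)$. Summing over $j$ gives $H(a^n|T_n)=nc^++o(n)$.
\end{proof}

The number $\tau^\pm(\nu)$ does not change if $\tilde x_0$ is replaced by any bounded random lift of $x$, because two such lifts differ by a variable with finitely many values. In particular $c^\pm(\nu)$ does not depend on the cube, and it is multiplied by $N$ when $A$ is replaced by $A^N$. Invariant sets belong to $\cP_0$, so $c^\pm(\nu)$ is the average of $c^\pm$ over the ergodic components of $\nu$.

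The following is a version of \cite[Proposition 2.5]{VY}.

\begin{lemma}\label{zero}
If $\nu$ is atomic along $V^+$, then $c^+(\nu)=0$. If $c^+(\nu)=0$, then $\nu$ is mono-atomic along $V^+$. The same holds for $V^-$ and $c^-$.
\end{lemma}

\begin{proof}
Each atom of $\cC_0$ lies in a $V^+$-leaf. In the atomic case, the conditional information of $a^n$ given $\cC_0$ is therefore bounded in $n$ at almost every point. It is the Birkhoff sum of a nonnegative function with integral $c^+$, so $c^+=0$.

If $c^+=0$, all the $\cC_n$ coincide, and they equal the full $\sigma$-algebra. So on a set of full measure, $x$ is determined by $((a_j)_{j<-n},t_{-n})$ for every $n$. By Borel--Cantelli, almost every $x$ has the following property: for all $v\in V^+$, the lift of $A^{-n}(x+v)$ is $\tilde x_{-n}+A^{-n}v$ for all large $n$. Then $x$ and $x+v$ have the same data for large $n$. If both lie in our set, they are equal.
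\end{proof}

Let $\mathcal B_W$ be the $\sigma$-algebra of the quotient of $\T^d$ by the subtorus tangent to $W$. If $\cY\supset\mathcal B_W$, then
\begin{equation}\label{upper}
\tau^-(\nu|\cY)\le H^s(W),\qquad h_\nu(A|\cY)\le H^u(W)+\log|\det A|_{W\cap V^+}| .
\end{equation}
Indeed, given $\cY$, the point $\tilde x_0$ lies in boundedly many bounded pieces of cosets of $W$. So $\fl{A^{-n}\tilde x_0^s}$ takes $O(e^{nH^s(W)})$ values. The second bound is the topological entropy of $A$ on the subtorus.

\section{Proof of the finiteness results}

\subsection{An inequality between the center entropies}

\begin{proposition}\label{main}
If $A$ is negative, every invariant measure satisfies $c^+(\nu)\le c^-(\nu)$, with equality only if both vanish. If $A$ is positive, the same holds with $c^+$ and $c^-$ exchanged.
\end{proposition}

The first step below obtains translation invariance from recurrence, as in Katok and Spatzier \cite{KS}. The next two play the role that the entropy inequality of Einsiedler and Lindenstrauss \cite{EL} plays for irreducible automorphisms. When $\dim E^u_A=1$, the quantity $\tau^+$ is also closely related to the dimensions computed by Jordan and Rapaport \cite{JR}.

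\begin{proof}
It suffices to treat negative $A$. Write $A|E^u_A=A_eA_p$, where the factors commute, $A_e$ is elliptic and $A_p$ has positive eigenvalues. After passing to a power, the closure $\mathbb K$ of the group generated by $A_e$ is a torus, possibly trivial. After passing to an ergodic component, $\nu$ is ergodic. Fix a $\mathbb K$-invariant inner product on $E^u_A$ for which $A$ expands all vectors by at least some $\kappa>1$. We work relative to the invariant $\sigma$-algebra
$$\cV=\bigcap_n\cC_n .$$
Note that $c^+(\nu|\cV)=c^+(\nu)$.

\begin{lemma}\label{step1}
There is a $\cV$-measurable subspace $U(x)\subset E^u_A$, with $U(Ax)=AU(x)$, such that the coset $t_0+U$ is $\cP_0\vee\cV$-measurable and
$$\tau^+(\nu|\cV)\ge\E\log|\det (A:U\to AU)| .$$
\end{lemma}

\begin{proof}
Let $m_n(x)$ be the conditional law of $A^nt_{-n}$ given $\cP_{-n}\vee\cV$, translated by $-A^nt_{-n}(x)$. It is $\cC_{-n}$-measurable, and $m_{n+1}(Ax)=A_*m_n(x)$.

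We first show that $m_n$ converges after normalization. Let $\zeta$ be an independent Gaussian vector in $E^u_A$, with density $\phi$. The $\sigma$-algebras
$$\cP_{-n}\vee\cV\vee\sigma(A^nt_{-n}+\zeta)$$
decrease, since $A^{n+1}t_{-n-1}=A^nt_{-n}+A^na^u_{-n-1}$. The conditional law of $\zeta$ given the $n$-th one is the image under $s\mapsto\zeta-s$ of the normalized measure $\phi(\zeta-s)\,dm_n(s)$. By the reverse martingale theorem these laws converge weakly, almost surely, to a probability measure. By Fubini's theorem we can fix a value $\zeta_0$ for which this holds for almost every $x$. Then $m_n/\int\phi(\zeta_0-s)\,dm_n(s)$ converges vaguely to a nonzero Radon measure $m(x)$. This limit is $\cV$-measurable, and $m(Ax)$ is proportional to $A_*m(x)$.

Let $U(x)$ be the closed group of those $s$ for which the translate of $m(x)$ by $s$ is a multiple $e^{\beta(s)}m(x)$. Then $U(Ax)=AU(x)$. The distance from the identity component of $U$ to the other components grows by a factor at least $\kappa$ at each iterate. By Poincar\'e recurrence, $U$ is connected, and so it is a subspace. The norm of the linear form $\beta$ shrinks by a factor at least $\kappa$ at each iterate, so $\beta=0$.

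Let $x'$ be a copy of $x$, conditionally independent given $\cP_0\vee\cV$. Then $m(x')=m(x)$. On the other hand, every $m_n(x')$ is the translate of $m_n(x)$ by $t_0(x)-t_0(x')$. So this vector lies in $U$, which proves that $t_0+U$ is $\cP_0\vee\cV$-measurable. It follows that each $m_n$ is carried by $U$. Hence $m$ is a Haar measure on $U$.

Let $B$ be the unit ball and $J_n=-\E\log m_n(B)$. Comparing $B$ with the cells of a grid of diameter less than one gives $J_n\le H(\fl{A^nt_0}|\cV)+O(1)$. Moreover
$$J_{n+1}-J_n=\E\log\frac{m_n(B)}{m_n(A^{-1}B)} .$$
The integrand is nonnegative and tends to $\log|\det(A:U\to AU)|$. Fatou's lemma finishes the proof.
\end{proof}

Call a bounded random vector $\zeta$ \emph{thin} if $H(\fl{e^n\zeta}|\cV)=o(n)$. For each fixed $M$, describing a thin vector with error $e^{-Mn}$ then costs entropy $o(n)$, given $\cV$.

\begin{lemma}\label{step2}
There is a fixed $A$-invariant subspace $U_\infty$, contained in almost every $U(x)$, such that $t_0\bmod U_\infty$ is thin.
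\end{lemma}

\begin{proof}
The orthogonal projection of $t_0$ to $U^\perp$ is $\cP_0\vee\cV$-measurable. It is also determined by $a^n$ and $\cV$ with error $O(\kappa^{-n})$. Its entropy at that scale, given $\cV$, is thus at most
$$I(\cP_0;a^n|\cV)+O(1)=H(a^n|\cV)-nh_\nu(A|\cV)+O(1)=o(n).$$
So this projection is thin. It remains to remove the dependence of $U$ on $x$.

For any subspace $U$, the sequence $A_p^nU$ converges to a subspace fixed by $A_p$. So $A_p$ fixes every accumulation point of $A^nU$, and by recurrence it fixes almost every $U(x)$. By ergodicity, $U(x)$ is then distributed as $\theta U_0$, with $U_0$ fixed and $\theta$ uniform in $\mathbb K$. Put $U_\infty=\bigcap_\theta\theta U_0$.

For $v\in E^u_A$, the function $P(\theta)=\operatorname{dist}(v,\theta U_0)^2$ is a trigonometric polynomial of bounded degree. Its maximum is comparable to $\operatorname{dist}(v,U_\infty)^2$. For such polynomials the set $\{P<\varepsilon\max P\}$ has measure $O(\varepsilon^\alpha)$, for some fixed $\alpha>0$. By a union bound, for each $C$ there is $C'$ such that, with probability tending to one,
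\begin{equation}\label{transv}
\operatorname{dist}(j^u,U_\infty)\le e^{C'n}\operatorname{dist}(j^u,U)\quad\text{for all }j\in\Z^d,\ |j|\le2e^{Cn}.
\end{equation}

The vector $j_n=A^{-n}\tilde x_n-\tilde x_0$ is integral and has norm at most $e^{Cn}$, for a suitable $C$. We have $j_n^u=A^{-n}t_n-t_0$. Both $t_0$ modulo $U$ and $t_n$ modulo $A^nU$ can be described with error $e^{-Mn}$ at cost $o(n)$. This gives $j_n^u$ modulo $U$ with error $O(e^{-Mn})$. Take $M>C'+\log\kappa$ and apply \eqref{transv} to the difference of two candidates for $j_n$. We obtain $j_n^u$, and hence $t_0$, modulo $U_\infty$ with error $O(\kappa^{-n})$. The $\cV$-measurable event on which \eqref{transv} fails adds only $o(1)\cdot O(n)$ to the entropy.
\end{proof}

\begin{lemma}\label{step3}
There is an invariant rational subspace $W$ such that $W\cap E^u_A\subset U_\infty$ and the factor $\mathcal B_W$ has zero entropy relative to $\cV$.
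\end{lemma}

\begin{proof}
For an integral linear form $\chi$, the map $\Theta_\chi(x)=(\chi(A^jx))_{0\le j<d}\in\T^d$ semi-conjugates $A$ to its companion matrix $A_0$. Let $\eta(\chi)$ be the entropy of this factor relative to $\cV$. The spans of the sets $\{\chi:\eta(\chi)<\varepsilon\}$ are invariant rational subspaces of the dual of $\R^d$. For all small $\varepsilon$ they equal one subspace $S$. Let $W$ be its annihilator. Choose a basis of $S$ consisting of forms with $\eta<\varepsilon$. Then $\mathcal B_W$ is a finite extension of the factor that they generate, so its relative entropy is at most $d\varepsilon$. It is therefore zero.

Let $\ell$ be a linear form vanishing on $E^s_A\oplus V\oplus U_\infty$. It suffices to show that $\ell\in S$. By Dirichlet's theorem there are integers $1\le q_n\le e^{O(n)}$ and integral forms $\chi_n$ with
$$|\chi_n-q_n\ell|\le\|A_0\|^{-n}.$$
By Lemma \ref{step2}, the vector $(\ell(A^j\tilde x_0))_{0\le j<d}$ is thin. So, at cost $o(n)$, we know $\Theta_{\chi_n}(x)$ with error $O(\|A_0\|^{-n})$. If $\tilde w\in[0,1)^d$ is the lift of this point, only boundedly many possibilities remain for $\fl{A_0^n\tilde w}$. This last variable is a digit for $A_0^n$, hence a generator. Therefore
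$$n\,\eta(\chi_n)\le H(\fl{A_0^n\tilde w}|\cV)=o(n).$$
Thus $\chi_n\in S$ for large $n$, and $\ell=\lim\chi_n/q_n\in S$.
\end{proof}

Put $\cY=\cV\vee\mathcal B_W$. By Lemma \ref{step3} and the Abramov--Rokhlin formula, $h_\nu(A|\cV)=h_\nu(A|\cY)$. Since $U\supset W\cap E^u_A$ and $A$ expands $E^u_A$, Lemma \ref{step1} gives $\tau^+(\nu|\cV)\ge H^u(W)$. Now Lemma \ref{split} and \eqref{upper} yield
$$c^+(\nu)+H^u(W)\le h_\nu(A|\cY)\le c^-(\nu)+H^s(W).$$
By \eqref{delta}, $c^+(\nu)\le c^-(\nu)$, and equality forces $W\cap V=0$. In that case the second bound in \eqref{upper} gives $c^+(\nu)=0$.
\end{proof}

\subsection{Jumping between atoms}

\begin{proposition}\label{linear}
Suppose that $A$ is definite and $c^+(\nu)=c^-(\nu)=0$. Then $\nu$ is mono-atomic along $V$.
\end{proposition}

\begin{proof}
For $R\in\mathbb N$, lift $\nu$ to $[-R,R)^d$, normalize, and take two points that are conditionally independent given their coset of $V$. If they coincide almost surely for every $R$, then $\nu$ is mono-atomic. Suppose they do not. We get a random pair $(x,v)\in\T^d\times V$ such that $x$ and $x+v$ both have law $\nu$, and $v$ is bounded and not almost surely zero. Replace its law by the average with the law of $(x,0)$. Then $v=0$ has conditional probability at least $1/2$, given $x$ and also given $x+v$.

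Consider the stationary Markov chain $x_{n+1}=Ax_n+v_n$, $n\in\Z$, in which $(Ax_n,v_n)$ has this law. Put
$$u_n=\sum_{j\ge n}A^{n-j-1}v_j^+-\sum_{j<n}A^{n-j-1}v_j^-\in V .$$
Then $Au_n=v_n+u_{n+1}$, so $x_n+u_n$ is an orbit of $A$. The law $\nu'$ of $x_0+u_0$ is therefore invariant. A bounded lift of $x_0$, plus $u_0$, is a bounded lift of $x_0+u_0$ with the same components in $E^s_A$ and $E^u_A$. Hence $\tau^\pm(\nu')=\tau^\pm(\nu)=h_\nu(A)$. By Lemma \ref{split}, $c^+(\nu')=c^-(\nu')$, and by Proposition \ref{main} both vanish. By Lemma \ref{zero}, $\nu'$ is mono-atomic along $V^+$ and along $V^-$.

Condition on the past of the chain, that is, on $x_0$ and all $(x_j,v_j)$ with $j<0$. This fixes $x_0+u_0^-$, and so it fixes the $V^+$-leaf of $x_0+u_0$. Since $V^+$ injects into $\T^d$, it follows that $u_0^+$ is a function of the past. But given the past, the event $v_0=\dots=v_n=0$ has positive probability, and on it $u_0^+$ is exponentially small in $n$. So $u_0^+=0$. Conditioning on the future gives $u_0^-=0$ in the same way. Then $v_0=Au_0-u_1=0$ almost surely, a contradiction.
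\end{proof}

\begin{proof}[Proof of Theorem A]
Put $\nu=h_*\mu$. The preimage of a $V$-leaf under $h$ is a single center leaf, so $\nu$ is atomic along $V$, and hence along $V^+$ and $V^-$. By Lemma \ref{zero} and Proposition \ref{linear}, $\nu$ is mono-atomic along $V$. So some set of full $\mu$-measure meets each center leaf in a countable subset of one fiber of $h$.

Let $\mu_z$ be the conditional measures of $\mu$ on the fibers $h^{-1}(z)$. They are purely atomic, and $f_*\mu_z=\mu_{Az}$. The function $x\mapsto\mu_{h(x)}(\{x\})$ is positive and invariant, so it is a constant, necessarily of the form $1/k$. This proves the first assertion.

In case (i), $h$ is a homeomorphism \cite{Fr,Man}, so $k=1$. In case (ii) we order the atoms, as in \cite{PTV}. The map $f^2$ preserves the order along the lines, so the first atoms of the fibers form an $f^2$-invariant set of measure $1/k$. Hence $k=1$.
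\end{proof}

\begin{problem}
Let $f$ be conservative and accessible, with definite linearization and $\dim E^c\ge2$. If volume is atomic along $\mathcal F^c$, must $k=1$?
\end{problem}

\subsection{Pesin theory and negative center exponents}\label{pesin}
We use the following facts about an ergodic measure of a $C^{1+\alpha}$ diffeomorphism $g$.
\begin{itemize}
\item[(P1)] Almost every point $p$ has stable and unstable manifolds $W^s(p)$, $W^u(p)$, tangent at $p$ to the negative and positive Oseledets spaces \cite{Pes}. If the exponents along an invariant foliation are negative, a neighborhood of $p$ in its leaf is contracted exponentially, and so lies in $W^s(p)$.
\item[(P2)] There is a measurable partition $\xi$, whose atoms are almost surely neighborhoods in stable manifolds, such that $g^n\xi$ increases to the partition into points \cite{LS}.
\item[(P3)] If $g$ is $C^2$ and the measure is volume, its conditional measures on unstable manifolds have densities $\rho$ with
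$$\rho(q)/\rho(p)=\prod_{n\ge1}J^u(g^{-n}p)/J^u(g^{-n}q),$$
where $J^u$ is the unstable Jacobian \cite[Corollary 6.1.4]{LY}.
\end{itemize}

\begin{proof}[Proof of Theorem B]
Let $\mu$ be the measure and $\nu=h_*\mu$. In $\R^d$, let $D_i$ be the strong unstable discs of radius one through a countable dense set. The stable manifold of almost every $x$ is tangent to $E^s\oplus E^c$ at $x$, so it meets some $D_i$ at a point $x'$. Then $h(x)-h(x')\in E^s_A\oplus V^-$.

The set $h(D_i)$ lies in a coset of $V^+\oplus E^u_A$. So two points of $D_i$ with the same value of $h^u$ lie in one center leaf. A center leaf meets $D_i$ in a countable set. Hence, on a set of full measure, $h(x)^u$ determines $h(x)^+$ up to countably many choices. Thus $\nu$ is atomic along $V^+$, and $c^+(\nu)=0$. Since $A$ is positive, Proposition \ref{main} gives $c^-(\nu)=0$. By Proposition \ref{linear}, $\nu$ is mono-atomic along $V$.

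It remains to show that the fiber measures $\mu_z$ are atomic. For this we use the argument of Ruelle and Wilkinson \cite{RW}. Up to a null set, a typical fiber is covered by countably many of the contracted center neighborhoods given by (P1). So there are $\eta>0$, $\varepsilon_n\to0$ and a set $G$ with $\nu(G)>0$ such that, for $z\in G$ and all $n\ge0$, the measure $\mu_{A^nz}$ gives mass at least $\eta$ to a ball of radius $\varepsilon_n$. Almost every $z$ lies in $A^nG$ for infinitely many $n$, so $\mu_z$ has an atom. The invariant function $\mu_{h(x)}(\{x\})$ is then a positive constant.
\end{proof}

\section{Infinitely many atoms}

\subsection{Linear examples}
Let $\pi$ be the projection onto $E^{su}=E^s_A\oplus E^u_A$ along $V$, and let $\Lambda=\pi\Z^d$. Our measures are lifted from piecewise affine dynamics on $E^{su}$.

\begin{lemma}\label{lift}
Let $(z_n,b_n)$ be an ergodic stationary process in $E^{su}\times\Z^d$ that is determined by $z_0$. Suppose that $z_0$ is bounded, $\E\log^+|b_0|<\infty$, and $z_{n+1}=Az_n-\pi b_n$. Put
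$$u(z_0)=\sum_{j\ge0}A^{-j-1}b_j^+-\sum_{j<0}A^{-j-1}b_j^- .$$
Then the law of $z_0+u(z_0)$ on $\T^d$ is invariant, ergodic and atomic along $V$.

It has infinitely many atoms per leaf if, for some $R$, every set of full measure for $z_0$ contains arbitrarily many points that are congruent modulo $\Lambda$ and satisfy $|u|\le R$.
\end{lemma}

\begin{proof}
The series converge, and $w_n=z_n+u(z_n)$ satisfies $w_{n+1}=Aw_n-b_n$. A $V$-leaf of $\T^d$ corresponds to one coset of the countable group $\Lambda$, which gives atomicity. For the last claim, the points $z+u(z)$ are distinct, lie in a fixed bounded set, and project into one leaf.
\end{proof}

\begin{proof}[Proof of Theorem C]
If $V\cap\Z^d\ne\{0\}$, this group spans an invariant subtorus contained in one leaf. Any periodic orbit in it that is not a fixed point gives the required measure. So assume $V\cap\Z^d=\{0\}$. For each center factor $p$ there is an invariant rational subspace on which $A$ has characteristic polynomial $p$. It suffices to construct the measure in the sum of such subspaces.

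\smallskip
\noindent\textbf{Case one: $\delta(p)=0$ for some center factor.} We may assume that $p$ is the characteristic polynomial of $A$. Then $E^{su}\neq0$, and $A$ preserves its volume. By Minkowski's theorem, some nonzero $M\in\Z[A]$ has all its eigenvalues on $E^{su}$ inside the unit circle. It is invertible because $p$ is irreducible. Applying powers of $M$ to a lattice of $E^{su}$ contained in $\Lambda$, we see that
\begin{equation}\label{dense}
\text{each $r$-ball in a fixed bounded set contains some $\pi b$ with $|b|=O(r^{-C})$.}
\end{equation}

Let $Q$ be a cube in $E^{su}$. We cut $AQ$ into cubes and reassemble them into $Q$ by translations from $\Lambda$. Two polyhedra of equal volume can be tiled, up to null sets, by dyadic cubes matched in pairs of equal size: at each successive scale, match as many unused cubes as possible. After scale $r$, the remainder of one polyhedron lies within $O(r)$ of its boundary, and the two remainders have equal volume. Do this for $AQ$ and $Q$. For each pair $(P,P')$, use \eqref{dense} to translate the concentric cube of half the side of $P$ into $P'$. Then repeat the whole procedure with the two complements in $P$ and $P'$.

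Each round uses a fixed fraction of the remaining volume, and raises the mean of $\log(1/\text{side})$ by a bounded amount. We obtain a bijection $\theta:AQ\to Q$, modulo null sets, which is a translation by some $-\pi b$ on each of countably many cubes. The function $\log(1/\text{side})$ is integrable, and so is $\log^+|b|$. The map $T=\theta\circ A$ is an invertible volume preserving map of $Q$.

We claim that $T$ has an ergodic component of positive volume. The logarithm of the distance from $Az$ to the boundary of its cube is integrable, so this distance decays subexponentially along almost every orbit. Hence almost every point is the center of a stable disc parallel to $E^s_A$ and of an unstable disc parallel to $E^u_A$. Take a set of positive volume on which their radii are much larger than its diameter, and let $G^s,G^u$ be its projections. On $G^s\times G^u$, forward Birkhoff averages of continuous functions depend only on the second coordinate, and backward averages only on the first. They agree almost everywhere, so they are almost everywhere constant there. This proves the claim.

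Apply Lemma \ref{lift} to this component. The set $\{|u|\le R\}$ has positive volume for large $R$. Since $\Lambda$ is dense, any set of positive volume contains arbitrarily many congruent points.

\smallskip
\noindent\textbf{Case two: $\delta(p_1)>0>\delta(p_2)$.} Let $W_1,W_2$ be the corresponding subspaces. It suffices to find the measure for a power $A^N$ and to average its first $N$ images.

Put $E^*_1=E^*_A\cap W_1$. As in \eqref{dense}, $\pi(\Z^d\cap W_1)$ is dense in $E^s_1\oplus E^u_1$. Now $A$ contracts the volume of this space. Let $D$ be a ball in $E^s_1$ centered at $0$. Let $Q$ be the unit cube in $E^u_1$, and $Q^*$ the concentric cube of side two. For large $N$, the set $A^NQ^*$ meets $O(|\det A^N|_{E^u_1}|)$ cubes $P$ of the unit grid. The ball $D$ contains at least a constant times $|\det A^N|_{E^s_1}|^{-1}$ disjoint translates of $2A^ND$, which is far more.

So, for any $\eta>0$, we can choose $b(P,i)\in\Z^d\cap W_1$, $i\in\{0,1\}$, with two properties. Each $P-b(P,i)^u$ is a translate of $Q$ by less than $\eta$, and the sets $A^ND-b(P,i)^s$ are disjoint subsets of $D$. The formula
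$$T_i(z)=A^Nz-\pi b(P,i)\qquad(A^Nz^u\in P)$$
defines two injective maps of $D\times Q^*$ into itself, with disjoint images.

Let $\mathcal L_i$ be the transfer operator of $T_i$ on the coordinate $z^u$, and put $\rho=\|A^{-N}|E^u_1\|$. The trace and Poincar\'e inequalities on unit cubes give, for $g$ of bounded variation supported in $Q^*$,
\begin{gather*}
\Var\mathcal L_ig\le C(\rho\Var g+\|g\|_1),\\
\textstyle\|\mathcal L_ig-(\int g)1_Q\|_1\le C(\rho\Var g+\eta\|g\|_1),
\end{gather*}
with $C$ independent of $N$. For large $N$ and small $\eta$, both operators therefore halve the norm $\|g\|_1+\Var g/(4C)$ of functions of mean zero.

Let $\varepsilon=(\varepsilon_n)_{n\in\Z}$ be independent fair bits. The densities $\lim_n\mathcal L_{\varepsilon_{-1}}\cdots\mathcal L_{\varepsilon_{-n}}1_Q$, taken as conditional laws of $z_0^u$, define a stationary process with $z_{n+1}=T_{\varepsilon_n}z_n$. Given $\varepsilon$, the law of $z_n$ depends only on the bits before time $n$. Also, given $\varepsilon$, correlations between cylinder events in the vectors $b$ decay exponentially, since multiplication by the indicator of a polyhedron is bounded on functions of bounded variation.

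The same construction for $A^{-1}$ on $W_2$ gives a process with $z'_n=T'_{\varepsilon_n}z'_{n+1}$. Run it with the same bits, independently of $(z_n)$ given $\varepsilon$. The joint process is mixing, because $\varepsilon$ is mixing and conditional correlations decay. The point $z_0$ determines the past bits and the past of $z$. The point $z'_0$ determines the remaining bits and the future of $z'$. So $(z_0,z_0')$ determines the whole process, and Lemma \ref{lift} applies, with $u$ bounded.

Finally, $z_{-n}$, the block $(\varepsilon_{-n},\dots,\varepsilon_{-1})$ and $z_0'$ are independent. So a set of full measure almost surely contains all the points $(z_0,z_0')$ obtained by changing the block and keeping $z_{-n}$ and $z'_0$. These $2^n$ points are distinct and congruent modulo $\Lambda$.
\end{proof}

\subsection{A conservative example}
We now make Case two smooth. An Anosov map of $\T^2$, lying entirely in the center, replaces the bits. One three-torus records its past and another records its future. A further $\T^2$ provides accessibility. The center exponent is made negative by a shear, in the spirit of \cite{SW,PT}.

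Let $L=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, with expanding eigenvalue $\lambda<2.62$. Let $m$ be large, $K=\fl{\lambda^m}$, and let $B$ be the companion matrix of $X(X-3)(X-K)-1$. Its eigenvalues satisfy $\lambda_s\sim1/(3K)$, $\lambda_c\in[2.9,3]$ and $\lambda_u\sim K$. Normalize the eigenvectors of $L$, and the eigenvectors $e_s,e_c,e_u$ of $B$, to have first entry one. From now on superscripts denote coordinates in these bases. The sum of the coordinates of a point of the torus is then defined modulo one.

Let $\psi$ be a $1$-periodic function such that $1+\psi'$ is the Poisson kernel with parameter $9/10$. Then
$$\tfrac1{19}\le1+\psi'\le19,\qquad\int_0^1\log(1+\psi')=\log0.19 .$$
For $z,y\in\T^2$ and $x\in\T^3$ put
\begin{align*}
S(z,y)&=(L^mz,\,Ly+\varphi(z)),&\varphi(z)&=(\cos2\pi(z^s+z^u),0),\\
F_y(x)&=B\big(x+\psi(\theta)(e_c-e_s)\big),&\theta&=x^s+x^c+x^u-y^s-y^u,
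\end{align*}
where $\varphi(z)$ is written in standard coordinates. The shear in $F_y$ preserves $\theta$, so $F_y$ is a volume preserving diffeomorphism. Our example is
$$f(z,y,x,x')=\big(\hat z,\hat y,F_y(x),F_{\hat y}^{-1}(x')\big),\qquad(\hat z,\hat y)=S(z,y).$$
Its linearization is $L^m\times L\times B\times B^{-1}$. The space $V$ is the sum of the $y$-plane and the two lines $\R e_c$.

\begin{lemma}\label{access}
For large $m$, the map $f$ is an accessible DA diffeomorphism, volume is ergodic, and the two exponents tangent to the planes $\{x^u=\mathrm{const}\}$ in the $x$-fibers are negative.
\end{lemma}

\begin{proof}
With $\beta=\psi'(\theta)$ and $\sigma=s+c+u$, the derivative of $F_y$ is
$$(s,c,u)\mapsto\big(\lambda_s(s-\beta\sigma),\ \lambda_c(c+\beta\sigma),\ \lambda_uu\big).$$
The cone $|u|\ge|s|+|c|$ is mapped to within $O(1/K)$ of the $u$-axis. In the invariant plane $u=0$, the cone $|s|\le10^{-3}|c|$ is mapped to within $O(1/K)$ of the $c$-axis. So the fibers carry three invariant line fields. The first is expanded at a rate comparable to $K$. On the second, $c$ is multiplied by $\lambda_c(1+\beta+O(1/K))$. The third lies in $u=0$, outside the last cone, and is contracted at rate $O(1/K)$. Hence $c+\beta\sigma=O(1/K)$ on its unit vectors.

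The derivative $Df$ is block triangular. Its diagonal blocks have strong rates of order $K^{\pm1}$, and their center rates are bounded above and below independently of $m$. So $f$ is absolutely partially hyperbolic and center bunched for large $m$. The same holds with $(t\psi,t\varphi)$, $0\le t\le1$, in place of $(\psi,\varphi)$. By \cite{FPS}, $f$ is DA.

We next show that each $x$-fiber lies in one accessibility class. As $m\to\infty$, its unstable curves tend uniformly to the lines in the $u$-direction. Its stable curves tend to the level curves of $x^c+\psi(\theta)$ in the planes $x^u=\mathrm{const}$. Start at phase $\theta$ and follow such a level curve until $x^s$ has increased by $1/2$. Then $x^c$ changes by the solution $\Delta(\theta)$ of
$$\Delta+\psi(\theta+\tfrac12+\Delta)=\psi(\theta).$$
If $\Delta$ were constant, integration would give $\Delta=0$, and $\psi$ would be $1/2$-periodic, which it is not. Moving in the $u$-direction changes $\theta$ freely. So, for large $m$, every point $x$ is the start of a four-legged $su$-path in the fiber that ends at a different point of the line $x+\R e_c$. Shrinking the path shows that a segment of this line is accessible from $x$. The accessibility class within the fiber thus has interior, hence is open, and hence is the whole fiber. The same argument for $f^{-1}$ treats the $x'$-fibers.

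It remains to see that $S$ is accessible, since its strong paths lift to $f$. Its holonomies between $y$-fibers are translations. Over stable and unstable segments from $z$ to $z'$ they are, respectively,
$$-\sum_{n\ge0}L^{-n-1}\big(\varphi(L^{mn}z')-\varphi(L^{mn}z)\big),\qquad\sum_{n<0}L^{-n-1}\big(\varphi(L^{mn}z')-\varphi(L^{mn}z)\big).$$
The translations given by $su$-loops at $0\in\R^2$ form a path connected subgroup of $\R^2$, hence a subspace, and it is $L$-invariant. The loop around the square $0\le z^s,z^u\le1/2$ gives $\pm4L^{-1}(1,0)+O(1/K)$. This is not an eigenvector, so the subspace is $\R^2$.

Thus $f$ is accessible. By Burns and Wilkinson \cite{BW}, a $C^2$ conservative, center bunched, accessible diffeomorphism is ergodic. Since $\theta$ is uniformly distributed, the exponent of the second line field is $\log(0.19\lambda_c)+O(1/K)<0$.
\end{proof}

Fix such an $m$. The map $f$ has the factor $g(z,y,x)=(S(z,y),F_y(x))$ on $\T^7$, and $f^{-1}$ has the factor $g'(z,y,x')=(S^{-1}(z,y),F_y(x'))$. The particular form of $\varphi$ is not used again. So what we prove for $g$ also holds for $g'$, after exchanging $s$ and $u$ in the coordinates of $z$ and $y$.

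Let $h_1(z,y,x)$ and $h_2(z,y,x')$ be the last two components of $h$. The coordinates $z$, $x^u$ and $x'^u$ evolve linearly, so $h$ preserves them. Hence
\begin{equation}\label{leaves}
\text{the center leaves in $\R^{10}$ are the level sets of }(z,\ x^u,\ h_1^s,\ x'^u,\ h_2^s).
\end{equation}
The next lemma says that the $x$-fiber records all the entropy of $y$. Its proof uses $\lambda<\lambda_c$.

\begin{lemma}\label{record}
Let $\cX$ be the factor of $g$ generated by $(z,h_1)$. Then $g$ has zero entropy relative to $\cX$.
\end{lemma}

\begin{proof}
By Ruelle's inequality the entropy of $g$ is at most $\log(\lambda^{m+1}\lambda_u)$. Consider the set of $p\in[0,1)^7$ for which $(L^{mn}z,B^nh_1(p))$ lies in a given unit cube. The first $n$ digits of the factor determine this cube up to boundedly many choices. So it suffices to show that the set has volume $O((\lambda^{m+1}\lambda_u)^{-n})$.

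The coordinate $z$ is confined to a set of area $O(\lambda^{-mn})$. Take two points of the set with the same values of $z$, $y^s$, $x^s$ and $x^c-y^u$. Let $r_j,q_j,s_j,u_j$ be the differences of $y^u$, $x^c-y^u$, $x^s$, $x^u$ after $j$ iterates, with $r_0\ge0$. Then $q_0=s_0=0$, $r_j=\lambda^jr_0$ and $u_j=\lambda_u^ju_0$. For suitable values $\beta_j$ of $\psi'$,
\begin{align*}
q_{j+1}&=\lambda_c\big((1+\beta_j)q_j+\beta_j(s_j+u_j)\big)+(\lambda_c-\lambda)r_j,\\
s_{j+1}&=\lambda_s\big(s_j-\beta_j(q_j+s_j+u_j)\big).
\end{align*}
Since $h_1-x$ is bounded, $u_n$ and $q_n+r_n$ are $O(1)$. We claim that $r_n=O(1)$.

Put $\gamma=10^{-3}$. The claim is clear if $|u_n|>\gamma r_n$. Otherwise $|u_j|\le\gamma r_j$ for all $j\le n$. Suppose that $q_j\ge0$ and $|s_j|\le\gamma(q_j+r_j)$, as is true for $j=0$. Then $|\beta_j(s_j+u_j)|\le18\gamma(q_j+2r_j)$, and so
$$q_{j+1}\ge\tfrac1{10}(q_j+r_j),\qquad|s_{j+1}|\le19\lambda_s(q_j+r_j)\le\gamma q_{j+1},$$
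because $m$ is large. By induction $q_n\ge0$, and the claim follows.

So each of our two-dimensional slices meets the set in area $O((\lambda\lambda_u)^{-n})$. Fubini's theorem gives the bound.
\end{proof}

\begin{lemma}\label{countable}
The map $(z,y^u,x^u,h_1^s)$ is countable-to-one on a set $\Gamma\subset\R^7$ of full volume.
\end{lemma}

\begin{proof}
Let $\xi$ be as in (P2). If $\alpha$ is a finite partition coarser than $g\xi$, then $g^{-j}\alpha$ is coarser than $\xi$ for all $j\ge1$. So $H(\alpha|\xi\vee\cX)$ is at most the entropy of $g$ relative to $\cX$, which is zero. Thus $g\xi$, and then every $g^n\xi$, is $\xi\vee\cX$-measurable. On a set of full volume, $(z,h_1)$ is therefore injective on each atom of $\xi$.

The planes on which $z,y^u,x^u$ are constant form an invariant foliation, with negative exponents by Lemma \ref{access}. By (P1), almost every point has a neighborhood in its plane that lies in its local stable manifold and in its atom of $\xi$. On this neighborhood $z$, $h_1^c$ and $h_1^u$ are constant. So $h_1^s$ is injective on its intersection with our set. In each plane, countably many of these neighborhoods cover their union.
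\end{proof}

\begin{lemma}\label{action}
There is a measurable volume preserving action $\Phi$ of $\R^2$ on $\R^7$, commuting with $\Z^7$, such that $\Phi_v$ adds $v$ to $(y^u,x^u)$ and preserves $z$, $y^s$ and $h_1^s$.
\end{lemma}

\begin{proof}
A lifted unstable manifold $W^u(p)$ has dimension three, and $z^s$ is constant on it. Its tangent space at $p$ meets the planes of the previous proof trivially. So near $p$ it is a graph over the coordinates $(z^u,y^u,x^u)$. For fixed $z^s$, the map $g$ acts on these coordinates by a diffeomorphism of $\R^3$ with constant Jacobian, uniformly expanding in a suitable norm. Iterating local graphs of definite size from the points $g^{-n}p$ shows that $W^u(p)$ is a graph over all of $\R^3$.

By (P3), the conditional measures of volume are Lebesgue measure in these coordinates. So the translations of $(y^u,x^u)$ within the unstable manifolds preserve volume. They fix $z$. They also fix $y^s$ and $h_1^s$, since a point and its translate are backward asymptotic.
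\end{proof}

\begin{proof}[Proof of Theorem D]
By Lemma \ref{access}, only the disintegration remains to be described.

\smallskip
\noindent\textbf{Volume is atomic.} For $p=(z,y,x)$ put $v(p)=(y^u,x^u)$. By Fubini's theorem there is $v_0\in\R^2$ such that the point $q=\Phi_{v_0-v(p)}(p)$ lies in $\Gamma$ for almost every $p$. By Lemma \ref{countable}, $q$ belongs to a countable set that depends only on $z$ and $h_1^s(p)$. The point $q$ determines $y^s$, and together with $(y^u,x^u)$ it determines $p$.

In the same way $g'$ gives an action $\Phi'$, and a point $q'$ in a countable set that depends only on $z$ and $h_2^s$. The point $q'$ determines $y^u$, and together with $(y^s,x'^u)$ it determines $(z,y,x')$. So almost every point of $\R^{10}$ is determined by $(q,q',x^u,x'^u)$. By \eqref{leaves}, a set of full volume meets every center leaf in a countable set.

\smallskip
\noindent\textbf{There are infinitely many atoms.} Let $j\in\Z^2$ have coordinates $(j^s,j^u)$. Adding $j^u$ to $y^u$ and subtracting $j^s$ from $y^s$ define the same translation of $\T^2$. So $\Phi_{(j^u,0)}$ and $\Phi'_{(-j^s,0)}$ cover the same translation of the $(z,y)$-torus. Both preserve volume, so their fiber product $\Psi_j$ is a volume preserving map of $\T^{10}$.

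By Lemma \ref{action} and \eqref{leaves}, $\Psi_j$ moves each point within its center leaf. The images of a point under the various $\Psi_j$ have distinct $y$-coordinates. A set of full volume contains all these images for almost every point. It therefore meets almost every center leaf in an infinite set.
\end{proof}

\begin{problem}
Suppose that the characteristic polynomial of $A$ is irreducible and $|\det A|_V|=1$. Is there a conservative DA diffeomorphism homotopic to $A$ whose volume has infinitely many atoms per center leaf?
\end{problem}

\end{document}
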